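\documentclass{amsart}
\usepackage{amssymb,enumitem}
\setenumerate{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pic}{\operatorname{Pic}}
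\newcommand{\coh}{\operatorname{coh}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Friezes on weighted projective lines and Gauss composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive integral friezes on the cluster category of a weighted projective line with three weights.
Such a frieze consists of three periodic infinite friezes with a common growth coefficient $t$, together with a relation between three ideals of the real quadratic order of discriminant $t^2-4$.
For invertible ideals, this relation is an identity in the narrow class group.
Reduction at a line bundle then describes all friezes of types $E_6$, $E_7$ and $E_8$, including the non-unitary ones.
We also prove that there are finitely many friezes up to cluster automorphisms precisely in the domestic and tubular cases.
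As an application, we classify the friezes on $\Gr(3,9)$ and $\Gr(4,8)$, and determine which Grassmannians have finitely many friezes up to symmetry.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{frieze} on a coefficient-free cluster algebra \cite{FZ} is a ring homomorphism to $\ZZ$ which is positive on all cluster variables.
Sending the variables of one cluster to $1$ gives a frieze, and these are called \emph{unitary}.
The theorem of Conway and Coxeter \cite{CC} says that in type $A$ there are no others.
For cluster algebras of bordered surfaces the remaining friezes are also understood: after work of Fontaine--Plamondon \cite{FP} in type $D$ and Gunawan--Schiffler \cite{GS} in affine type $A$, Felikson and Tumarkin \cite{FT} showed that they come from triangulations by rescaling at the punctures.

The exceptional types have no such model.
In types $E_6$, $E_7$ and $E_8$ the number of friezes is finite by Gunawan--Muller \cite{GM}.
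It is $868$ in the first case, by Cuntz and Plamondon \cite[Appendix]{BFGST}, and $4400$ and $26952$ in the others, by Zhang \cite{Zhang}.
These counts do not say what a non-unitary frieze is.
One can pass from a frieze with an entry $1$ to a frieze on a smaller category, by the reduction procedure of Baur, Faber, Gratz, Serhiyenko and Todorov \cite{BFGST}, put on a categorical footing by Faber, Marsh and Pressland \cite{FMP}.
But this stops at friezes with no entry $1$, which exist in type $E_8$, and it does not explain them.
For the affine and tubular types $E$, the latter including the Grassmannians $\Gr(3,9)$ and $\Gr(4,8)$, we know of no earlier classification.

In this paper we show that all of these friezes are governed by ideals in real quadratic orders.
We work with the cluster algebra of a weighted projective line $\XX$ with arbitrary weights $p_1,p_2,p_3\geq2$.
On each of the three exceptional tubes, a frieze restricts to a periodic infinite frieze.
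Its quiddity sequence $a^{(i)}$ has a growth coefficient $t$ in the sense of \cite{BFPT}, which does not depend on $i$; in affine type this is known from \cite{BBGTY,PS}.
Read as a continued fraction, $a^{(i)}$ also determines a fractional ideal $I_i$ of $\Lambda=\ZZ[\eps]$, where $\eps+\eps^{-1}=t$, and this ideal has norm $1/K_i$ for a positive integer $K_i$ (see Section~\ref{s:gauss}).

\begin{thm*}[Theorem~\ref{t:classification} and Corollary~\ref{c:invertible}]
\label{t:A}
Friezes on $\XX$ are in bijection with tuples $(t,a^{(1)},a^{(2)},a^{(3)},\mu)$, where $t\geq3$, each $a^{(i)}$ is a quiddity cycle of length $p_i$ and growth coefficient $t$, and $\mu\in\Lambda$ satisfies
\[\mu>0,\qquad N(\mu)=-K_1K_2K_3,\qquad \mu I_1I_2I_3\subseteq\Lambda.\]
If the $I_i$ are invertible, then $\mu$ exists if and only if
\[[I_1][I_2][I_3]=[\sqrt{t^2-4}\,\Lambda]\]
in the narrow class group of $\Lambda$, and it is then unique up to powers of $\eps$.
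\end{thm*}

The reason is that the values of a frieze on the line bundles form one of the $2\times2\times2$ cubes with which Bhargava \cite{Bhargava} describes Gauss composition.
The main step is to prove that the cluster algebra, over $\ZZ$, is exactly the ring of functions on cubes decorated with three quiddity cycles (Theorem~\ref{t:presentation}).
One consequence is an enumeration in which Catalan numbers are summed over the class group (Theorem~\ref{t:count}).

Reducing at the structure sheaf produces the star-shaped quiver $T_{p_1,p_2,p_3}$, whose arms have $p_i$ vertices when the centre is counted.
The weights $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$ give $E_6$, $E_7$ and $E_8$.

\begin{thm*}[Theorem~\ref{t:star}]
Friezes of type $T_{p_1,p_2,p_3}$ are in bijection with the tuples in Theorem~\ref{t:A} for which $\mu\in\ZZ-\eps^{-1}$.
\end{thm*}

For instance, the frieze of type $E_8$ without an entry $1$ comes from a relation in the narrow class group of discriminant $3360$ (Example~\ref{eg:E8}).
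In infinite type there are always infinitely many friezes, so the natural question is whether there are finitely many up to symmetry.

\begin{thm*}[Theorems~\ref{t:finite} and~\ref{t:grassmannian}]
The friezes on $\XX$ form finitely many orbits under cluster automorphisms if and only if $1/p_1+1/p_2+1/p_3\geq1$.
The friezes on $\Gr(k,n)$, where $2\leq k\leq n-2$, form finitely many orbits if and only if $(k-2)(n-k-2)\leq4$.
\end{thm*}

Together with Conway and Coxeter's theorem, the first two theorems describe the friezes on every Grassmannian in this range.
Two things remain open.
Our finiteness proof uses compactness, so it does not list the orbits for $\Gr(3,9)$ and $\Gr(4,8)$.
Also, we do not classify friezes on Grassmannians outside the range above.

\section{Background and definitions}

Fix integers $p_1,p_2,p_3\geq2$, and let $\XX$ be the complex weighted projective line with these weights \cite{GL1}.
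Its Picard group is the quotient of $\ZZ^3$, with basis $e_1,e_2,e_3$, by the relations $p_1e_1=p_2e_2=p_3e_3=:c$.
We write $\OO(j)$ for the line bundle given by $j\in\ZZ^3$.
The Auslander--Reiten translation $\tau$ is the twist by $c-e_1-e_2-e_3$.
The simple sheaves in the $i$-th exceptional tube are
\[S_{i,m}=\OO((m+1)e_i)/\OO(me_i),\qquad m\in\ZZ/p_i,\]
and $\tau S_{i,m}=S_{i,m-1}$.
All other simple sheaves are called ordinary.
We say $\XX$ is \emph{domestic}, \emph{tubular} or \emph{wild} according to whether $\sum_i1/p_i$ is greater than, equal to or less than $1$.

Let $\C=D^{\mathrm b}(\coh\XX)/\tau^{-1}[1]$ be the cluster category, and let $T=\bigoplus_{0\leq j\leq c}\OO(j)$.
This bundle has $n=p_1+p_2+p_3-1$ indecomposable summands.

\begin{theorem}
\label{t:background}
\begin{enumerate}
\item \cite{BKL} The category $\C$ is $2$-Calabi--Yau, its indecomposable objects are the indecomposable sheaves, and
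\[\Ext^1_\C(Y,Z)=\Ext^1_\XX(Y,Z)\oplus\mathrm{D}\Ext^1_\XX(Z,Y).\]
Its cluster-tilting objects form a cluster structure, and $T$ is one of them.
The quiver of $T$ consists of three paths $\OO\to\OO(e_i)\to\dots\to\OO(c)$ and one arrow $\OO(c)\to\OO$.
\item \cite{FG} Any two cluster-tilting objects of $\C$ are related by mutations.
\item \cite{Palu} There is a cluster character
\begin{equation}
\label{eq:character}
\varphi(Y)=x^{\ind Y}\sum_e\chi\big(\Gr_e\Ext^1_\C(T,Y)\big)\,x^{Be},
\end{equation}
where $B$ is the skew-symmetric exchange matrix of $T$.
It takes direct sums to products.
If $\Ext^1_\C(Y,Z)$ is one-dimensional, then $\varphi(Y)\varphi(Z)=\varphi(E)+\varphi(E')$, where $E$ and $E'$ are the middle terms of the two non-split triangles.
\end{enumerate}
\end{theorem}

Let $\A$ be the coefficient-free cluster algebra over $\ZZ$ of the quiver of $T$.
By Theorem~\ref{t:background}, its cluster variables are the characters of the indecomposable rigid sheaves.
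We call the initial cluster \emph{canonical}, and a frieze on $\A$ a \emph{frieze on $\XX$}.
A homomorphism $\A\to\ZZ$ which is positive on one cluster is a frieze, since mutation involves no subtraction, and it is determined by its values on that cluster.

Let $\Gamma$ be the group of cluster automorphisms of $\A$.
An autoequivalence $\Theta$ of $D^{\mathrm b}(\coh\XX)$ takes $T$ to a cluster-tilting object with the same quiver.
It therefore induces $\gamma\in\Gamma$ with $\gamma\varphi(Y)=\varphi(\Theta Y)$ for all rigid $Y$.
In particular, $\Pic\XX$ acts on friezes.

\begin{definition}
Let $a=(a_m)_{m\in\ZZ}$ be a $p$-periodic sequence in a commutative ring.
Its \emph{path} is the sequence of column vectors defined by
\[u_0=(1,0),\qquad u_1=(0,1),\qquad u_{m-1}+u_{m+1}=a_mu_m.\]
Its \emph{monodromy} $M(a)$ is the matrix with columns $u_p$ and $u_{p+1}$.
\end{definition}

Thus $\det(u_m,u_{m+1})=1$ and $M(a)u_m=u_{m+p}$ for all $m$.
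Put
\[x(j)=\varphi(\OO(j)),\qquad a^{(i)}_m=\varphi(S_{i,m}).\]
We write $u^{(i)}_m$ for the path of $a^{(i)}$, abbreviated to $u_m$, $v_m$, $w_m$ for $i=1,2,3$.
Finally, let $K_i=\det(u^{(i)}_0,u^{(i)}_{p_i})$.

\begin{lemma}
\label{l:relations}
The following identities hold, for all permutations of the three indices.
\begin{enumerate}
\item\label{r:linear} $a^{(1)}_{j_1}x(j)=x(j-e_1)+x(j+e_1)$.
\item\label{r:tube} For $2\leq m'-m\leq p_1$, the indecomposable sheaf with composition factors $S_{1,m+1},\dots,S_{1,m'-1}$ has character $\det(u_m,u_{m'})$.
\item\label{r:square} $x(j)x(j+e_1+e_2)=x(j+e_1)x(j+e_2)+\det(w_{j_3},w_{j_3+p_3})$.
\item\label{r:kronecker} $x(c)x(-c)=x(0)^2+K_1K_2K_3$.
\item\label{r:trace} Every ordinary simple sheaf has character $t:=(x(c)+x(-c))/x(0)$, and $t\,x(j)=x(j+c)+x(j-c)$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\Ext^1_\XX(Y,Z)$ is one-dimensional and $\Ext^1_\XX(Z,Y)=0$.
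One middle term is the non-split extension of sheaves.
The other is $\ker f\oplus\tau^{-1}\operatorname{coker}f$, where $f\colon Z\to\tau Y$ is the non-zero map given by Serre duality.

For \ref{r:linear} and \ref{r:trace}, take $Y$ simple and $Z=\OO(j)$.
For \ref{r:tube}, take $Y=S_{1,m'}$ and let $Z$ be the sheaf in the statement; for $m'-m<p_1$ this gives the recursion defining $\det(u_m,u_{m'+1})$.
For \ref{r:square}, take $Y=\OO(j+e_1+e_2)$ and $Z=\OO(j)$, so that $\tau Y=Z((p_3-1)e_3)$.
For \ref{r:kronecker}, take $Y=\OO(c)$ and $Z=\OO(-c)$, so that $\tau Y=Z(\sum_i(p_i-1)e_i)$.
In the last two cases the extensions are Koszul sequences, $f$ is injective, and \ref{r:tube} computes the character of $\tau^{-1}\operatorname{coker}f$.
\end{proof}

Parts \ref{r:kronecker} and \ref{r:trace} combine to give an equation of Markov type,
\begin{equation}
\label{eq:markov}
t\,x(0)x(c)=x(0)^2+x(c)^2+K_1K_2K_3.
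\end{equation}
Since \ref{r:trace} comes from triangles, $\varphi(\Theta Y)=\gamma(t)$ when $Y$ is an ordinary simple sheaf and $\gamma$ is induced by $\Theta$.

\section{Cubes and cluster variables}

A \emph{cube} over a commutative ring is a trilinear form $\Psi$ on three free modules of rank two with given bases.
We name its eight entries
\begin{align*}
b_0&=\Psi_{000},& b_1&=\Psi_{100},& b_2&=\Psi_{010},& b_3&=\Psi_{001},\\
d_0&=\Psi_{111},& d_1&=\Psi_{011},& d_2&=\Psi_{101},& d_3&=\Psi_{110}.
\end{align*}
Following \cite{Bhargava}, but with the opposite sign, let $Q_1(u)$ be the determinant of the bilinear form $\Psi(u,-,-)$, and define $Q_2$ and $Q_3$ similarly.
For $\{i,k,l\}=\{1,2,3\}$ we have
\[Q_i=(b_0d_i-b_kb_l)X^2+(b_0d_0+b_id_i-b_kd_k-b_ld_l)XY+(b_id_0-d_kd_l)Y^2.\]
Given one further element $y$, set
\begin{equation}
\label{eq:matrices}
M_i=\begin{pmatrix}y-b_id_i&d_kd_l-b_id_0\\ b_0d_i-b_kb_l&y+b_0d_0-b_kd_k-b_ld_l\end{pmatrix}.
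\end{equation}
Then $\det(u,M_iu)=Q_i(u)$.
The three matrices have the same trace, and the same determinant
\[\Delta=y^2+y\Big(b_0d_0-\sum_{i=1}^3b_id_i\Big)+\sum_{1\leq i<k\leq3}b_id_ib_kd_k-b_0d_1d_2d_3-d_0b_1b_2b_3.\]
We call $(\Psi,M_1,M_2,M_3)$ a \emph{unit cube} if the $M_i$ have the form \eqref{eq:matrices} and $\Delta=1$.
Unit cubes are represented by the ring $S=\ZZ[b,d,y]/(\Delta-1)$, which is free over $\ZZ[b,d]$.

\begin{lemma}
\label{l:cubes}
\begin{enumerate}
\item\label{c:criterion} Over a torsion-free ring, a cube $\Psi$ and matrices $M_i\in\SL_2$ form a unit cube if and only if the $M_i$ have equal traces and $\det(u,M_iu)=Q_i(u)$ as quadratic forms.
\item\label{c:basis} Over any ring, unit cubes are preserved by changes of basis in $\SL_2^3$.
\item\label{c:balanced} Every unit cube satisfies $\Psi(M_1u,v,w)=\Psi(u,M_2v,w)=\Psi(u,v,M_3w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
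The form $\det(u,Mu)$ determines $M$ up to adding a scalar matrix.
Choose $y$ so that $M_1$ has the form \eqref{eq:matrices}.
Equality of traces then forces the same for $M_2$ and $M_3$, proving \ref{c:criterion}.
This criterion is independent of the bases.
Hence \ref{c:basis} holds in the universal case, over the torsion-free ring $S\otimes\ZZ[\SL_2^3]$, and so in general.
On the first basis vectors, each expression in \ref{c:balanced} equals $b_0y-b_1b_2b_3$.
By \ref{c:basis} the identity then holds on all triples of basis vectors.
\end{proof}

\begin{definition}
Let $R$ be the ring obtained from $S$ by adjoining three sequences $a^{(i)}$, of periods $p_i$, subject to the relations $M(a^{(i)})=M_i$.
In $R$, put $x(j)=\Psi(u_{j_1},v_{j_2},w_{j_3})$.
\end{definition}

By Lemma~\ref{l:cubes}\ref{c:balanced}, $x(j)$ depends only on the class of $j$ in $\Pic\XX$.
By Lemma~\ref{l:cubes}\ref{c:basis}, moving the base points of the three paths gives an action of $\Pic\XX$ on $R$.

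The vectors $u^{(i)}_{p_i-1}$ and $u^{(i)}_{p_i}$ involve only $a^{(i)}_1,\dots,a^{(i)}_{p_i-1}$.
If $u^{(i)}_{p_i}$ is the first column of $M_i$, then $\det M_i=1$ shows that the second columns of $M_i$ and $M(a^{(i)})$ agree exactly when
\begin{equation}
\label{eq:a0}
a^{(i)}_0=\det\big(u^{(i)}_{p_i-1},\ \text{second column of $M_i$}\big).
\end{equation}
Eliminating the $a^{(i)}_0$, we see that $R$ is the quotient of a polynomial ring over $\ZZ$ in $n+7$ variables by $7$ equations.

\begin{lemma}
There is a $\Pic\XX$-equivariant homomorphism $\pi\colon R\to\A$ taking each of $x(j)$ and $a^{(i)}_m$ to the cluster variable of the same name.
It takes the common trace of the $M_i$ to $t$.
\end{lemma}
\begin{proof}
Let $\Psi$ be the cube over $\A$ with entries $x(j)$, $j\in\{0,1\}^3$.
By Lemma~\ref{l:relations}\ref{r:linear}, $x(j)=\Psi(u_{j_1},v_{j_2},w_{j_3})$ for all $j$.
By Lemma~\ref{l:relations}\ref{r:square}, the forms $Q_3(w)$ and $\det(w,M(a^{(3)})w)$ agree on the pairwise independent vectors $w_{-1},w_0,w_1$, and so are equal.
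The same holds for the other indices.

Mutating $T$ at $\OO$ gives $y\in\A$ with $b_0y=x(c)+b_1b_2b_3$.
If $\alpha_i$ is the top left entry of $M(a^{(i)})$, then also $x(c)=\alpha_ib_0+(b_0d_i-b_kb_l)b_i$.
Thus $\alpha_i=y-b_id_i$, and $M(a^{(i)})$ has the form \eqref{eq:matrices}.
This defines $\pi$.
It is equivariant because the $x(j)$ and $a^{(i)}_m$ generate $R$.
The last claim follows from the Cayley--Hamilton theorem and Lemma~\ref{l:relations}\ref{r:trace}.
\end{proof}

\begin{proposition}
\label{p:local}
For every $j$, the map $\pi$ induces an isomorphism $R[x(j)^{-1}]\to\A[x(j)^{-1}]$.
\end{proposition}
\begin{proof}
By equivariance we may take $j=0$, so that $x(j)=b_0$.
Freezing $\OO$ in the quiver of $T$ leaves a tree.
Freezing to an acyclic seed is a localisation \cite{Muller1,Muller2}, so $\A[b_0^{-1}]$ is the cluster algebra of this seed.
An acyclic cluster algebra is generated by its initial cluster and the adjacent variables, subject only to the exchange relations \cite[Cor.~1.17, Thm.~1.20]{BFZ}.
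Here the generators over $\ZZ[b_0^{\pm1}]$ are $x(me_i)$ for $1\leq m\leq p_i$, the $a^{(i)}_m$ for $1\leq m<p_i$, and one further variable $y^*$.
The relations are those of Lemma~\ref{l:relations}\ref{r:linear}, together with
\begin{equation}
\label{eq:centre}
x(c)y^*=b_0+z_1z_2z_3,\qquad\text{where }z_i=x(c-e_i).
\end{equation}

The first relations hold in $R$ by definition.
For the last, put $K_i'=\det(u^{(i)}_0,u^{(i)}_{p_i-1})$.
Then $u^{(i)}_0=K_iu^{(i)}_{p_i-1}-K_i'u^{(i)}_{p_i}$, so
\begin{equation}
\label{eq:unit}
b_0=K_iz_i-K_i'x(c)
\end{equation}
in $R$.
Computing $Q_1(u_{p_1})=K_1$ in the bases $(v_{-1},v_0)$ and $(w_{-1},w_0)$ gives $x(c)x(c-e_2-e_3)=z_2z_3+K_1$.
These two identities show that
\[y^*:=z_1\,x(c-e_2-e_3)-K_1'\in R\]
satisfies \eqref{eq:centre}.
We obtain a homomorphism $\psi\colon\A[b_0^{-1}]\to R[b_0^{-1}]$ with $\pi\psi=1$, and it remains to prove that $\psi$ is surjective.

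Let $R'\subseteq\operatorname{im}\psi$ be the subring generated by $b_0^{\pm1}$, $b_1$, $b_2$, $b_3$ and the $a^{(i)}_m$ with $1\leq m<p_i$.
It contains $K_i$, $K_i'$, $z_i$ and $x(c)$.
It therefore contains
\[d_i=(K_i+b_kb_l)/b_0\quad(1\leq i\leq 3),\qquad y=(x(c)+b_1b_2b_3)/b_0.\]
By \eqref{eq:a0}, $R[b_0^{-1}]=R'[d_0]$.
The polynomial $\Delta$ is linear in $d_0$, with coefficient $b_0y-b_1b_2b_3=x(c)$, so $x(c)d_0\in R'$.

Next, the coefficient of $d_0$ in the second column of $M_3$ is $(-b_3,b_0)$.
So \eqref{eq:a0} gives $a^{(3)}_0\in z_3d_0+R'$.
Since $w_{-1}=a^{(3)}_0w_0-w_1$, we have
\[x(c-e_2-e_3)=\Psi(u_0,v_{p_2-1},w_{-1})\in a^{(3)}_0z_2+R'.\]
It follows that $y^*\in z_1z_2z_3d_0+R'$.
Thus both $x(c)d_0$ and $z_1z_2z_3d_0$ lie in the image of $\psi$.
By \eqref{eq:unit}, the elements $x(c)$ and $z_1z_2z_3$ generate the unit ideal of $R'$, and so $d_0$ lies in the image too.
\end{proof}

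\begin{theorem}
\label{t:presentation}
The map $\pi\colon R\to\A$ is an isomorphism.
\end{theorem}
\begin{proof}
Let $J\subseteq R$ be the ideal generated by the eight entries of the cube.
By Proposition~\ref{p:local}, the complement of $V(J)$ in $\operatorname{Spec}R$ has Krull dimension $n+1$.
On $V(J)$ we have $y^2=1$ and $K_i=0$ for each $i$.
The polynomial $K_i$ in $a^{(i)}_1,\dots,a^{(i)}_{p_i-1}$ is non-zero over every field, so
\[\dim V(J)\leq1+\sum_i(p_i-2)=n-4.\]
Thus $\dim R=n+1$.
As $R$ is defined by $7$ equations in $n+7$ variables over $\ZZ$, it is a complete intersection, hence Cohen--Macaulay and equidimensional.
So $J$ has depth at least $2$, and the sequence
\[0\to R\to\prod_jR[x(j)^{-1}]\to\prod_{j,j'}R[x(j)^{-1},x(j')^{-1}]\]
is exact, where $j$ and $j'$ run over $\{0,1\}^3$.
By Proposition~\ref{p:local}, $\pi$ therefore identifies $R$ with $\bigcap_j\A[x(j)^{-1}]$.
This ring contains $\A$, and $\pi(R)\subseteq\A$, which gives the result.
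\end{proof}

\section{Friezes and Gauss composition}
\label{s:gauss}

\begin{definition}
A \emph{quiddity cycle} of length $p$ is a $p$-periodic sequence $a$ of integers whose path satisfies $\det(u_m,u_{m'})>0$ for all $m<m'$.
Its \emph{growth coefficient} is the trace of $M(a)$.
\end{definition}

The numbers $\det(u_m,u_{m'})$ are the entries of a periodic infinite frieze, and this is the growth coefficient of \cite{BFPT}.
Fix $t\geq3$, and write
\[D=t^2-4,\qquad\eps=(t+\sqrt D)/2,\qquad\Lambda=\ZZ[\eps],\qquad\KK=\QQ(\eps).\]
Galois conjugation is denoted by $\xi\mapsto\bar\xi$, and $N(\xi)=\xi\bar\xi$.
The totally positive units of $\Lambda$ are the powers of $\eps$, because $(t,1)$ is the least positive solution of $X^2-DY^2=4$.

Let $a$ be a quiddity cycle with growth coefficient $t$, and put $K=\det(u_0,u_p)$.
There is a unique additive embedding $\ZZ^2\to\KK$ taking $u_0$ to $1$ and the action of $M(a)$ to multiplication by $\eps$.
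Let $\xi_m$ be the image of $u_m$, and $I(a)=\ZZ+\ZZ\xi_1$ the image of $\ZZ^2$.
This is a fractional ideal of $\Lambda$, not necessarily invertible.
An alternating form on $\KK$ is determined by its value on $(1,\eps)$, so under this embedding
\begin{equation}
\label{eq:det}
\det(\xi,\eta)=K(\bar\xi\eta-\xi\bar\eta)/\sqrt D.
\end{equation}
In particular $I(a)$ has norm $1/K$, and $\det(\xi,\eps\xi)=KN(\xi)$.
The number $\det(\xi_m,\eps^s)$ is positive for $s\gg0$ and negative for $s\ll0$.
By \eqref{eq:det}, every $\xi_m$ is therefore totally positive.

\begin{theorem}
\label{t:classification}
Friezes on $\XX$ are in bijection with tuples $(t,a^{(1)},a^{(2)},a^{(3)},\mu)$, where $t\geq3$, each $a^{(i)}$ is a quiddity cycle of length $p_i$ and growth coefficient $t$, and $\mu\in\Lambda$ satisfies
\begin{equation}
\label{eq:mu}
\mu>0,\qquad N(\mu)=-K_1K_2K_3,\qquad\mu I_1I_2I_3\subseteq\Lambda
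\end{equation}
for $I_i=I(a^{(i)})$.
The corresponding frieze takes the value $a^{(i)}_m$ on $S_{i,m}$, and the value
\begin{equation}
\label{eq:value}
x(j)=\Tr\big(\mu\,\xi^{(1)}_{j_1}\xi^{(2)}_{j_2}\xi^{(3)}_{j_3}/\sqrt D\big)
\end{equation}
on $\OO(j)$.
\end{theorem}
\begin{proof}
Take a frieze, and use the same letters for elements of $\A$ and their values.
By \eqref{eq:markov}, $t\geq3$.
The linear form $\Psi(-,v_0,w_0)$ is positive on every $u_m$, so these vectors lie in an open half-plane.
Since $\det(u_m,u_{m+1})=1$, it follows that $a^{(1)}$ is a quiddity cycle.
The same holds for $a^{(2)}$ and $a^{(3)}$.

By Lemma~\ref{l:cubes}\ref{c:balanced}, the cube is a $\Lambda$-balanced form on $I_1\times I_2\times I_3$.
Hence
\[\Psi(\xi,\eta,\zeta)=\Tr(\mu\xi\eta\zeta/\sqrt D)\]
for a unique $\mu\in\KK$.
The dual of $\Lambda$ under the trace form is $\Lambda/\sqrt D$.
So a form of this shape is integral exactly when $\mu I_1I_2I_3\subseteq\Lambda$, and then $\mu\in\Lambda$ since $1\in I_i$.

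For such a form, the matrix of $\Psi(-,-,\zeta)$ is
\[\begin{pmatrix}1&1\\ \xi^{(1)}_1&\bar\xi^{(1)}_1\end{pmatrix}
\begin{pmatrix}\mu\zeta/\sqrt D&0\\0&-\bar\mu\bar\zeta/\sqrt D\end{pmatrix}
\begin{pmatrix}1&\xi^{(2)}_1\\ 1&\bar\xi^{(2)}_1\end{pmatrix}.\]
By \eqref{eq:det}, the outer factors have determinants $-\sqrt D/K_1$ and $-\sqrt D/K_2$, so $Q_3(\zeta)=-N(\mu)N(\zeta)/K_1K_2$.
This equals $\det(\zeta,\eps\zeta)=K_3N(\zeta)$ exactly when $N(\mu)=-K_1K_2K_3$, and the same condition arises from $Q_1$ and $Q_2$.
Finally $\mu>0$, because $N(\mu)<0$ and $\mu-\bar\mu=x(0)\sqrt D>0$.

Conversely, given a tuple, the same calculation and Lemma~\ref{l:cubes}\ref{c:criterion} produce a unit cube over $\ZZ$ with matrices $M(a^{(i)})$.
By Theorem~\ref{t:presentation} this is a homomorphism $\A\to\ZZ$.
The numbers \eqref{eq:value} are positive, since $\mu/\sqrt D$ and all the $\xi^{(i)}_m$ are totally positive.
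They include the values on the canonical cluster, so we have a frieze.
The two constructions are mutually inverse.
\end{proof}

Twisting by $c$ fixes the three cycles and multiplies $\mu$ by $\eps$.
We call a frieze \emph{invertible} if its three ideals are invertible.
This is automatic when $D$ is a fundamental discriminant.

\begin{corollary}
\label{c:invertible}
Three quiddity cycles of lengths $p_i$ and growth coefficient $t\geq3$, with invertible ideals $I_i$, come from a frieze on $\XX$ if and only if $[I_1][I_2][I_3]=[\sqrt D\,\Lambda]$ in the narrow class group of $\Lambda$.
The frieze is then unique up to twisting by multiples of $c$.
\end{corollary}
\begin{proof}
The norm is multiplicative on invertible ideals, so \eqref{eq:mu} says that $\mu I_1I_2I_3=\Lambda$ and $\mu>0>\bar\mu$.
Such a $\mu$ exists exactly under the stated condition, and is unique up to a totally positive unit.
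\end{proof}

We recall the relation between cycles and ideal classes; see \cite[\S13]{Zagier}.
For a fractional ideal $I$, consider the lattice points on the boundary of the convex hull of its totally positive elements.
They form the only sequence of totally positive elements, stable under $\eps$, in which consecutive terms are oriented bases of $I$ and all $a_m\geq2$.
For a narrow class $C=[I]$, let $r(C)$ be the number of these points modulo $\eps$.
This is the period of the negative continued fraction of $C$.

If a cycle with $t\geq3$ has an entry $a_m=1$, then its length is at least $2$ and $u_m=u_{m-1}+u_{m+1}$.
Deleting $u_m$ and its translates gives a shorter cycle with the same $t$, in which each remaining entry has dropped by at most $2$.
We call this \emph{cutting an ear}.
For $1\leq r\leq p$, put
\[\beta(p,r)=\frac{r}{2p-r}\binom{2p-r}{p},\]
and put $\beta(p,r)=0$ for $r>p$.

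\begin{theorem}
\label{t:count}
The number of $\Pic\XX$-orbits of invertible friezes on $\XX$ with growth coefficient $t$ is
\[\sum_{C_1C_2C_3=[\sqrt D\Lambda]}\ \prod_{i=1}^3\beta\big(p_i,r(C_i)\big),\]
where the $C_i$ run over the narrow class group of $\Lambda$.
\end{theorem}
\begin{proof}
The group $\Pic\XX/\ZZ c=\prod_i\ZZ/p_i$ rotates the three cycles.
By Corollary~\ref{c:invertible}, it suffices to show that there are $\beta(p,r(C))$ cycles of length $p$ and class $C$, up to rotation.

Fix $I$ in $C$.
Its totally positive automorphisms are the powers of $\eps$.
So we must count the $\eps$-stable sequences of totally positive elements, with $p$ terms modulo $\eps$, in which consecutive terms are oriented bases of $I$.
Cutting ears reduces any such sequence to the boundary of the convex hull.
Hence the sequence arises by repeatedly inserting sums of neighbours into the $r=r(C)$ gaps of that boundary.
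The number of ways to insert $k$ vectors into one gap is the $k$-th Catalan number.
The total is the coefficient of $z^{p-r}$ in the $r$-th power of the Catalan series, which is $\beta(p,r)$.
\end{proof}

\section{Reduction and examples}

By \cite{FMP}, the subcategory $\OO^{\perp_1}\subseteq\C$ is a Frobenius extriangulated category, whose cluster character is the restriction of $\varphi$.
Its stable category has a cluster-tilting object with quiver $T_{p_1,p_2,p_3}$, obtained by deleting $\OO$ from the quiver of $T$.

\begin{theorem}
\label{t:star}
Restriction to $\OO^{\perp_1}$ is a bijection from friezes on $\XX$ with $x(0)=1$ to friezes of type $T_{p_1,p_2,p_3}$.
The latter are therefore in bijection with tuples $(t,a^{(1)},a^{(2)},a^{(3)},z)$, where $t$ and the $a^{(i)}$ are as in Theorem~\ref{t:classification}, and $z$ is an integer satisfying
\[z(t-z)=1+K_1K_2K_3,\qquad(z-\eps^{-1})I_1I_2I_3\subseteq\Lambda.\]
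\end{theorem}
\begin{proof}
The presentation of $\A[b_0^{-1}]$ in the proof of Proposition~\ref{p:local} shows that $\A/(b_0-1)$ is the cluster algebra of $T_{p_1,p_2,p_3}$.
Positivity can be tested on the canonical cluster, which gives the first claim.
By \eqref{eq:value}, $\mu=x(c)-\eps^{-1}x(0)$.
So $x(0)=1$ means that $\mu=z-\eps^{-1}$ for the integer $z=x(c)$.
Now $N(\mu)=z^2-tz+1$, and if this is negative then $\mu>0$, because $\mu>\bar\mu$.
\end{proof}

\begin{example}
For weights $(2,2,2)$, take $t=6$, $z=3$ and three copies of the cycle $(a_0,a_1)=(4,2)$.
This gives the non-unitary frieze of type $D_4$, with $3$ at the centre and $2$ at the leaves.
Each $Q_i$ is the imprimitive form $2X^2+8XY+4Y^2$, so the ideals are not invertible.
\end{example}

\begin{example}
\label{eg:E8}
For weights $(2,3,5)$, take $t=58$, $z=29$ and the cycles
\[(12,5),\qquad(8,3,3),\qquad(4,2,3,3,2).\]
Here $(K_1,K_2,K_3)=(5,8,21)$ and $D=3360$.
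The cube has $(b_0,b_1,b_2,b_3)=(1,6,4,2)$ and $(d_0,d_1,d_2,d_3)=(152,13,20,45)$, and its three forms are the primitive forms
\[5X^2+60XY+12Y^2,\qquad8X^2+64XY+23Y^2,\qquad21X^2+84XY+44Y^2.\]
The resulting frieze of type $E_8$ has $29$ at the centre, and values $6$; $4,11$; $2,3,7,18$ along the arms.
The mesh relations show that it has period $4$, with rows
\[\begin{gathered}
(2,2,3,3),\quad(3,5,8,5),\quad(7,13,13,7),\quad(18,21,18,16),\\
(29,29,41,41),\quad(6,5,6,7),\quad(11,8,11,15),\quad(4,3,3,4).
\end{gathered}\]
No entry is $1$, so this frieze on $E_8$ cannot be reduced further.
\end{example}

\begin{example}
For $t=4$, the discriminant $D=12$ is fundamental and the narrow class group has order $2$.
The trivial class has cycle $(4)$, and the class of $\sqrt D\,\Lambda$ has cycle $(2,3)$.
Both $\beta(p,1)$ and $\beta(p,2)$ equal the Catalan number $\operatorname{Cat}_{p-1}$.
So Theorem~\ref{t:count} gives $4\prod_i\operatorname{Cat}_{p_i-1}$ orbits of friezes with $t=4$.
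For weights $(2,3,6)$ there are $336$.
\end{example}

\section{Finiteness up to symmetry}

In this section we write $F$ for a frieze and $F(t)$ for its growth coefficient.
The first step is a descent in the style of Markov.

\begin{lemma}
\label{l:descent}
There is a constant $C$, depending only on the weights, such that every frieze $F$ has a twist by a multiple of $c$ whose values on the canonical cluster are at most $F(t)^C$.
\end{lemma}
\begin{proof}
We again identify elements with their values.
Consider a cycle of length $p\geq2$ with all $a_m\geq2$.
Then $t=a_0K-\det(u_0,u_{p-1})-\det(u_1,u_p)$, and both determinants are less than $K$.
So $t\geq(a_0-2)K+2\geq a_0$, and similarly for the other entries.
For $p=1$ we have $t=a_0$.
Cutting ears shows that $a_m\leq t+2p$ for every cycle.
Hence the numbers $\det(u_m,u_{m'})$ with $0<m'-m\leq p$ are bounded by a power of $t$.

Twist so that $x(0)$ is the least of the $x(mc)$.
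By Lemma~\ref{l:relations},
\[0\leq(x(c)-x(0))(x(-c)-x(0))=K_1K_2K_3-(t-2)x(0)^2.\]
As $t\geq3$, this bounds $x(0)$, and $x(c)\leq t\,x(0)$.
The remaining values are bounded using $K_1x(me_1)=\det(u_m,u_{p_1})x(0)+\det(u_0,u_m)x(c)$ and its analogues.
\end{proof}

In particular, for fixed $t$ there are finitely many friezes up to twisting.
Now suppose that $F_s$ is a sequence of friezes with $F_s(t)\to\infty$, twisted as in Lemma~\ref{l:descent}.
After passing to a subsequence, the limit
\[\nu(f)=\lim_{s\to\infty}\frac{\log F_s(f)}{\log F_s(t)}\]
exists for each $f$ in the canonical cluster.
It then exists for every subtraction-free rational expression $f$ in this cluster, with
\[\nu(ff')=\nu(f)+\nu(f'),\qquad\nu(f+f')=\max(\nu(f),\nu(f')).\]
We call $\nu$ a \emph{limit of friezes}, and abbreviate $\nu(\varphi(Y))$ to $\nu(Y)$.
We have $\nu(t)=1$, and $\nu(Y)\geq0$ for all rigid $Y$.

\begin{lemma}
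\label{l:affine}
If $\XX$ is domestic, then there is no limit of friezes.
If $\XX$ is tubular, then every limit of friezes is strictly positive on all indecomposable rigid torsion sheaves.
\end{lemma}
\begin{proof}
Lemma~\ref{l:relations}\ref{r:trace} gives $\max\nu(\OO(j\pm c))=\nu(\OO(j))+1$.
Hence $\nu$ is unbounded on $\{\OO(j+mc):m\in\ZZ\}$, for every $j$.

If $\XX$ is domestic, then $\C$ is the cluster category of an extended Dynkin quiver.
All but finitely many of its indecomposable rigid objects lie in the transjective component, whose meshes are exchange triangles.
Since $\nu\geq0$, a mesh with middle term $E$ gives
\[\nu(\tau Y)+\nu(Y)=\max(0,\nu(E))=\nu(E).\]
So $\nu$ is additive on this component.
The Coxeter matrix $\Phi$ of an extended Dynkin quiver satisfies $(\Phi^h-1)^2=0$ for some $h>0$.
Thus $\nu(\tau^{mh}Y)$ is an affine function of $m\in\ZZ$, and being non-negative it is constant.
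So $\nu$ is bounded on indecomposable rigid objects, a contradiction.

Now let $\XX$ be tubular, and suppose that $\nu(Z)=0$ for an indecomposable rigid torsion sheaf $Z$.
The Iyama--Yoshino reduction of $\C$ at $Z$ is the cluster category of the perpendicular category of $Z$ \cite{IY,FG}.
The latter is the product of a module category of type $A$ and the category of sheaves on a weighted projective line with one weight lowered \cite[\S9]{GL2}, which is domestic.
Exchange triangles in the reduction lift to exchange triangles in $\C$, at the cost of adding copies of $Z$ to the middle terms.
As $\nu(Z)=0$, the preceding argument shows that $\nu$ is bounded on the indecomposable rigid objects of $Z^{\perp_1}$.
But $Z$ is shorter than the rank of its tube, so $Z^{\perp_1}$ contains $\OO(j+mc)$ for some $j$ and all $m$.
This is again a contradiction.
\end{proof}

Assume that $\XX$ is tubular.
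Every indecomposable object of $\C$ is the image of a torsion sheaf under an autoequivalence of $D^{\mathrm b}(\coh\XX)$ \cite{LM}.
We call the images of ordinary simple sheaves \emph{homogeneous simple}.
The algebra $\End_\C(T)$ is tame \cite{GLS}.
For a tame algebra, each summand in the generic decomposition of a $g$-vector is either rigid or belongs to a one-parameter family of $\tau$-invariant bricks, and the $E$-invariant of two independent generic presentations vanishes \cite[\S3]{PY}.
A $\tau$-invariant brick lies at the mouth of a homogeneous tube.
Translating to $\C$ as in \cite[\S3]{Plamondon}, we obtain the following.
\begin{itemize}
\item[$(*)$] For each $g\in\ZZ^n$ there are objects $Y$ and $Y'$ of index $g$, presented by $T^1\to T^0$ with $T^0,T^1\in\operatorname{add}T$ having no common summand, such that $\Ext^1_\C(Y',Y)=0$ and each indecomposable summand of $Y$ is rigid or homogeneous simple.
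\end{itemize}

\begin{lemma}
\label{l:dirichlet}
Let $\XX$ be tubular, let $\nu$ be a limit of friezes, and let $\kappa>0$.
Then $\nu(Y)<\kappa$ for some indecomposable $Y$ which is rigid or homogeneous simple.
\end{lemma}
\begin{proof}
Let $\underline\nu\in\RR^n$ list the values of $\nu$ on the summands of $T$, and put $\theta=B^{\mathsf T}\underline\nu$.
Since $B$ is skew-symmetric, $\theta\cdot\underline\nu=0$.
By \eqref{eq:character},
\begin{equation}
\label{eq:tropical}
\nu(Y)\leq\underline\nu\cdot\ind Y+\max_e\,\theta\cdot e,
\end{equation}
where $e$ runs over the dimension vectors of submodules of $\Ext^1_\C(T,Y)$.
If $\theta=0$, this gives $\nu(T_1[1])\leq-\nu(T_1)\leq0$ for an indecomposable summand $T_1$ of $T$, and we are done.

Otherwise, let $0<\eta<1$.
By Dirichlet's theorem there are an integer $N\geq1$ and a non-zero $g\in\ZZ^n$ with $|g-N\theta|\leq\eta$.
Choose $Y$ and $Y'$ as in $(*)$.
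Since $\Ext^1_\C(Y',Y)=0$, the presentation of $Y'$ induces an injection $\Ext^1_\C(T^0,Y)\to\Ext^1_\C(T^1,Y)$.
It remains injective on every submodule of $\Ext^1_\C(T,Y)$, so $g\cdot e\leq0$ for each $e$ in \eqref{eq:tropical} (cf.~\cite{Fei}).
Moreover, $\Ext^1_\C(T,Y)$ embeds in $\Hom_\C(T,T^1[2])$.
Hence $|e|\leq C'|g|$ for a constant $C'$ depending only on $T$.
We conclude that
\[\underline\nu\cdot g\leq\eta|\underline\nu|,\qquad\theta\cdot e\leq\eta|e|/N\leq\eta\,C'(|\theta|+1).\]
For small $\eta$, it follows from \eqref{eq:tropical} that $\nu(Y)<\kappa$.
As $Y\neq0$ and $\nu$ is additive on direct sums, some indecomposable summand of $Y$ has the same property.
\end{proof}

\begin{theorem}
\label{t:finite}
\begin{enumerate}
\item\label{f:domestic} If $\XX$ is domestic, then there are finitely many friezes on $\XX$ up to twisting by line bundles.
\item\label{f:tubular} If $\XX$ is tubular, then there are finitely many $\Gamma$-orbits of friezes on $\XX$.
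\item\label{f:wild} If $\XX$ is wild, then there are infinitely many $\Gamma$-orbits.
\end{enumerate}
\end{theorem}
\begin{proof}
In case \ref{f:domestic}, Lemma~\ref{l:affine} shows that $F(t)$ is bounded, and we apply Lemma~\ref{l:descent}.

In case \ref{f:tubular}, there are finitely many indecomposable rigid torsion sheaves $Z$, and twisting by $c$ fixes each of them.
So Lemma~\ref{l:affine} provides constants $0<\kappa\leq1$ and $t_0$ such that
\begin{equation}
\label{eq:lower}
F(\varphi(Z))\geq F(t)^\kappa\quad\text{for all such $Z$, whenever $F(t)\geq t_0$.}
\end{equation}
In each $\Gamma$-orbit, choose a frieze for which the integer $F(t)$ is least.
By Lemma~\ref{l:descent}, it suffices to bound these values.
If they are unbounded, we obtain a limit $\nu$ of friezes $F_s$ satisfying $F_s(\gamma t)\geq F_s(t)\geq t_0$ for all $\gamma\in\Gamma$.
Thus $\nu\geq1$ on homogeneous simple objects.
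Every cluster variable has the form $\gamma\varphi(Z)$, so applying \eqref{eq:lower} to $F_s\circ\gamma$ gives $\nu\geq\kappa$ on indecomposable rigid objects.
This contradicts Lemma~\ref{l:dirichlet}.

In case \ref{f:wild}, the full subquiver $T_{p_1,p_2,p_3}$ is neither Dynkin nor extended Dynkin, so the mutation class is infinite \cite{BR}.
Distinct clusters give distinct unitary friezes \cite{GS}, and $\Gamma$ preserves the quiver of a cluster up to reversing all arrows.
So the unitary friezes already form infinitely many orbits.
\end{proof}

Combining Theorems~\ref{t:count} and~\ref{t:finite}\ref{f:domestic} gives a statement about continued fractions alone.

\begin{corollary}
Suppose that $1/p_1+1/p_2+1/p_3>1$.
Then for only finitely many $t$ does the narrow class group of discriminant $D=t^2-4$ contain classes with $r(C_i)\leq p_i$ and $C_1C_2C_3=[\sqrt D\,\Lambda]$.
\end{corollary}

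\section{Friezes on Grassmannians}

By a \emph{frieze on $\Gr(k,n)$} we mean a frieze on Scott's cluster algebra \cite{Scott} with its frozen variables set to $1$.
These are the totally positive integral points of the cone over $\Gr(k,n)$ whose consecutive Pl\"ucker coordinates equal $1$.
For $k\leq3$ they are the tame positive integral $\SL_k$-friezes of width $n-k-1$; see \cite{BFGST}.

By duality we may assume that $2\leq k\leq n/2$.
The mutation class is finite exactly when $(k-2)(n-k-2)\leq4$; see \cite[\S3]{Fraser}.
For $k=2$ the type is $A_{n-3}$, and the other cases are as follows \cite{Scott,BG}.
\[\begin{array}{c|ccccc}
(k,n)&(3,6)&(3,7)&(3,8)&(4,8)&(3,9)\\ \hline
\text{type}&T_{2,2,2}&T_{2,3,3}&T_{2,3,5}&\XX(2,4,4)&\XX(2,3,6)
\end{array}\]

\begin{theorem}
\label{t:grassmannian}
The friezes on $\Gr(3,6)$, $\Gr(3,7)$ and $\Gr(3,8)$ are classified by Theorem~\ref{t:star}, and those on $\Gr(4,8)$ and $\Gr(3,9)$ by Theorem~\ref{t:classification}, with the weights in the table.
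The friezes on $\Gr(k,n)$ form finitely many orbits under cluster automorphisms if and only if $(k-2)(n-k-2)\leq4$.
\end{theorem}
\begin{proof}
The first statement follows from the table.
For $k=2$ there are finitely many friezes by \cite{CC}.
For the three stars, $t$ is bounded by Theorem~\ref{t:finite}\ref{f:domestic}.
So there are finitely many triples of cycles, and each admits at most two values of $z$ in Theorem~\ref{t:star}.
The two tubular cases are Theorem~\ref{t:finite}\ref{f:tubular}.
In all other cases the mutation class is infinite, and we argue with unitary friezes as in Theorem~\ref{t:finite}\ref{f:wild}.
\end{proof}

Fraser \cite{Fraser} has given presentations of the cluster modular groups of $\Gr(3,9)$ and $\Gr(4,8)$, using his braid group action.
Thus, for example, all tame positive integral $\SL_3$-friezes of width $5$ are obtained from finitely many by explicit transformations.

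\end{document}
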